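\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\newcommand{\red}{\mathrm{red}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Lotimes}{\otimes^{L}}

\title{Superpotentials from the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Van den Bergh's theorem that complete Calabi-Yau
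algebras come from superpotentials.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a field of characteristic zero, which for the moment we take to be
algebraically closed. Following Ginzburg \cite{Gi}, a homologically smooth
DG-algebra $A$ is \emph{$d$-Calabi-Yau} if there is an isomorphism
\[
\RHom_{A^e}(A,A^e)\cong\Sigma^{-d}A
\]
in the derived category of bimodules. Such an isomorphism is a class in
$\HH_d(A)$. If it can be chosen in the image of Connes' operator
$B:\HC_{d-1}(A)\to\HH_d(A)$, then $A$ is called \emph{exact} Calabi-Yau. This
notion was suggested by Keller and introduced in \cite{VdB}.

The basic examples come from finite graded quivers $Q$. For each arrow $a$ add a
reverse arrow $a^*$ of degree $2-d-|a|$, except that $a^*=a$ if $a$ is a loop of
odd degree $(2-d)/2$. At each vertex add a loop $z_i$ of degree $1-d$. A
\emph{superpotential} is a series $w$ of cyclic words of degree $3-d$ in the $a$
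and $a^*$ whose necklace bracket $\{w,w\}$ vanishes. The \emph{deformed
DG-preprojective algebra} $\Pi(Q,d,w)$ \cite{Gi,Laz,VdB} is the completed path
algebra with differential
\[
\delta a=\{w,a\},\qquad \delta a^*=\{w,a^*\},\qquad
\delta\Bigl(\sum_i z_i\Bigr)=\sum_{a\in Q}[a,a^*].
\]

The main results of Van den Bergh's paper \cite{VdB} are the following two
theorems. The word ``complete'' is defined in \S\ref{sec:complete}.

\begin{theoremA}[see Theorem \ref{thm:A}]
Let $d\ge1$. Every complete $d$-Calabi-Yau algebra concentrated in degree zero is
exact $d$-Calabi-Yau.
\end{theoremA}

\begin{theoremB}[see Theorem \ref{thm:B} and \S\ref{sec:quiver}]
Let $d\ge3$, and let $A$ be a complete exact $d$-Calabi-Yau DG-algebra in degrees
$\le0$ with $A/\rad A$ commutative. Then $A$ is quasi-isomorphic to some
$\Pi(Q,d,w)$, where the arrows of $Q$ have degrees in $[(2-d)/2,0]$ and all terms
of $w$ have length at least three.
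\end{theoremB}

In particular complete $3$-Calabi-Yau algebras are Jacobi algebras. Earlier
versions of this consequence are due to Bocklandt \cite{Boc}, in the graded case,
and to Segal \cite{Seg}, under a stronger hypothesis. A Koszul dual counterpart of
Theorem B was proved by Kontsevich and Soibelman \cite[\S10]{KS}. Keller and Liu
\cite{KL1} have extended Theorem B to $d=2$ and to relative Calabi-Yau structures.
Davison \cite{Dav} has shown that without completeness a superpotential need not
exist.

\medskip

The purpose of this note is to give short proofs of both theorems. As in
\cite{VdB}, Theorem B is proved as an equivalence, over any field of
characteristic zero and with an arbitrary separable algebra in place of the set of
vertices.

The proof rests on one observation. An exact Hochschild class is represented by a
cycle $c$ in the bar construction $\BB A$ which is invariant under rotation, so
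that its coproduct $\Delta c$ is strictly symmetric. This tensor plays two roles.
\begin{itemize}
\item On the homology of $\BB A$ it is the copairing which decides whether the
class is a Calabi-Yau structure.
\item In the cobar resolution $\Omega\BB A\to A$ it gives the differential of the
generator $z=s^{-1}c$. Hence $\delta z$ is a sum of commutators from the outset.
\end{itemize}
Cancelling superfluous generators preserves the last property. A change of
coordinates then turns $\delta z$ into $\sum[a,a^*]$, and the equation
$\delta^2z=0$ says that $\delta$ has a potential. Theorem A holds because the
reduced cyclic complex of $A$ is an inverse limit of bounded complexes.

The proof in \cite{VdB} goes through the Koszul dual $A_\infty$-algebra, the
$X$-complex, a non-degeneracy computation in a triple complex, double Poisson
brackets, Morita reduction to quivers, and Goodwillie's theorem \cite{Goo}. We use
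none of these, and no lemma of \cite{VdB}. Beyond general homological algebra our
inputs are the bar-cobar resolution and Connes' complex.

\medskip

These inputs are recalled in \S\ref{sec:bar}. In \S\ref{sec:CY} we express the
exact Calabi-Yau property in terms of $\Delta c$, and in \S\ref{sec:A} we prove
Theorem A. The general form of Theorem B is stated in \S\ref{sec:Pi} and proved in
\S\ref{sec:proof}.

\section{Acknowledgement}
Several ideas are borrowed. The two steps of \S\ref{sec:potential} are
coordinate-free forms of steps in \cite[\S\S11.2, 11.3]{VdB}. The first of them is
a formal Darboux lemma in the manner of \cite{Kon,KS}, and has an ancestor in
Stasheff's normal form for rational Poincar\'e duality spaces \cite{Sta}. The use
of Connes' exact sequence in \S\ref{sec:A} also follows \cite{VdB}; the rest of
that section proves by hand what is needed from \cite{Goo}.

The description of cyclic chains as cocommutative elements of the bar construction
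is Quillen's \cite{Qui}. Proposition \ref{prop:criterion} is an explicit instance
of the principle that Koszul duality exchanges smooth and proper Calabi-Yau
structures, for which see \cite{HR,KL2}. The acyclicity used in
\S\ref{sec:converse} is a case of a theorem of Feigin and Tsygan \cite{FT}, and the
device of adjoining an odd letter there is known, cf.\ \cite{BKR}.

\section{Notation and conventions}
From now on $k$ is any field of characteristic zero, $l$ is a finite dimensional
separable $k$-algebra, and $d\ge1$. Unadorned tensor products are over $l$.
Differentials have degree one, the suspension $s$ has degree $-1$, and the Koszul
sign rule is in force. We abbreviate a tensor $x$ as $x'\otimes x''$.

Graded vector spaces are pseudo-compact, that is, dual in each degree to a discrete
space. Maps are continuous, tensor products and tensor algebras are completed, and
spans and ideals are closed. By duality, filtered inverse limits are exact,
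$l$-subbimodules have complements, and the K\"unneth formula holds. A map of
complete filtered complexes is thus a quasi-isomorphism if its associated graded
map is one.

For an $l$-bimodule $U$ put $U_l=U/[l,U]$. Let $\sigma$ be the Casimir element of
the trace of the regular representation of $l$. Then $\sigma'\sigma''=1$, and
$u\mapsto\sigma'u\sigma''$ is inverse to the projection from the centralizer of $l$
in $U$ to $U_l$. In this way we regard elements of $U_l$ as central elements
of~$U$.

On $(U^{\otimes n})_l$ the \emph{rotation} $t$ moves the last factor to the front,
and $N=1+t+\dots+t^{n-1}$. As the characteristic is zero,
\begin{equation}\label{eq:exact}
\ker(1-t)=\im N,\qquad \ker N=\im(1-t).
\end{equation}
If $T=T_lU=l\oplus\bar T$, then the image of $1-t$ on $\bar T_l$ is the span of the
commutators. The quotient $\bar T_\natural$ is the space of \emph{cyclic words}.

Let $U,U'$ be finite dimensional. An element $\eta\in(U\otimes U')_l$ is
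\emph{non-degenerate} if
\begin{equation}\label{eq:nondeg}
\Hom_{l^e}(U,M)\to(M\otimes U')_l:\beta\mapsto(\beta\otimes1)\eta
\end{equation}
is bijective for every bimodule $M$. It suffices to test $M=l^e$, for which
\eqref{eq:nondeg} is a map $\eta^+:\Hom_{l^e}(U,l^e)\to U'$.

\section{The bar construction and cyclic homology}\label{sec:bar}
\subsection{Complete algebras}\label{sec:complete}
A \emph{complete algebra} is an $l$-augmented DG-algebra $A=l\oplus\bar A$,
concentrated in degrees $\le0$, with $\bar A=\rad A$. Thus
$A=\varprojlim A/\bar A^p$. All DG-modules will be bounded above. Under these
bounds the weak equivalences of algebras and of modules used in \cite{VdB} are just
the quasi-isomorphisms (dualize \cite[Prop.~1.3.5.1]{LH} and \cite[\S4.3]{Pos}).

The bar construction $\BB A=T_l(\Sigma\bar A)$ has the deconcatenation coproduct
$\Delta$, with reduced coproduct $\bar\Delta$. Its differential $b'$ is the
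coderivation with components
\begin{equation}\label{eq:bar}
sa\mapsto-s\,\delta a,\qquad sa_1\otimes sa_2\mapsto(-1)^{|a_1|}s(a_1a_2).
\end{equation}
The cobar resolution is $\Omega\BB A=T_l(\Sigma^{-1}\overline{\BB A})$ with
\begin{equation}\label{eq:cobar}
\delta(s^{-1}x)=-s^{-1}b'x+(s^{-1}\otimes s^{-1})\bar\Delta x.
\end{equation}
The canonical map $\Omega\BB A\to A$ is a quasi-isomorphism and a cofibrant
replacement (dualize \cite[Thm.~1.3.1.2]{LH}). In particular, weakly equivalent
complete algebras $A,A'$ are joined by quasi-isomorphisms
$A\leftarrow\Omega\BB A\to A'$.

\subsection{Cyclic cycles}
Put $Y=(\overline{\BB A})_l$. Besides $b'$ it carries the Hochschild differential
$b$, which also multiplies the last entry with the first. One has
$b(1-t)=(1-t)b'$ and $b'N=Nb$. Writing $Y^\lambda=(Y/(1-t)Y,b)$, we get from
\eqref{eq:exact} an exact sequence of complexes
\begin{equation}\label{eq:four}
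0\to Y^\lambda\xrightarrow{N}(Y,b')\xrightarrow{1-t}(Y,b)\to Y^\lambda\to0 .
\end{equation}

We recall the standard description of cyclic homology
\cite[\S\S2.1, 2.2]{Lod}. It is a formal consequence of \eqref{eq:four} and applies
unchanged here, since only finitely many tensor lengths occur in each degree. The
normalized Hochschild complex is $(A\otimes\BB A)_l$. Its reduced part
$(1\otimes Y)\oplus\Sigma^{-1}Y$ is the cocone of the map $1-t$ in \eqref{eq:four},
and
\[
\HC^{\red}_{n-1}(A)=H^{-n}(Y^\lambda),\qquad B[y]=[1\otimes Ny].
\]
The long exact sequence attached to \eqref{eq:four} is Connes' sequence
\begin{equation}\label{eq:connes}
\cdots\to\HC^{\red}_{n-1}\xrightarrow{B}\HH^{\red}_n\to\HC^{\red}_n
\xrightarrow{S}\HC^{\red}_{n-2}\xrightarrow{B}\HH^{\red}_{n-1}\to\cdots
\end{equation}
Moreover $\HH^{\red}_n(A)=\HH_n(A)$ for $n\ge1$, and $B$ vanishes on the summand
$\HC_*(l)$ of $\HC_*(A)$.

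\begin{definition}
A \emph{cyclic cycle} is an element $c\in Y$ with $tc=c$ and $b'c=0$.
\end{definition}

\begin{lemma}\label{lem:cyclic}
The image of $B$ in $\HH_d(A)$ consists of the classes $[1\otimes c]$, where $c$ is
a cyclic cycle of degree $-d$. For such $c$, the tensor $\bar\Delta c$ is fixed by
the flip of $(\overline{\BB A}\otimes\overline{\BB A})_l$.
\end{lemma}
\begin{proof}
The first claim holds because $N$ identifies $Y^\lambda$ with the $t$-invariants of
$(Y,b')$. For the second, let $c_n$ be the component of length $n$. Cutting $c_n$
after $i$ factors and flipping is the same as cutting $t^{n-i}c_n=c_n$ after $n-i$
factors.
\end{proof}

\section{Calabi-Yau algebras}\label{sec:CY}
Let $A$ be a complete algebra. A DG-bimodule is \emph{perfect} if it lies in the
thick subcategory generated by $A^e$. Put $M^D=\RHom_{A^e}(M,A^e)$. If $A$ is a
perfect bimodule, a class $\xi\in\HH_d(A)=H^{-d}(A\Lotimes_{A^e}A)$ is the same as
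a morphism $\xi^+:A^D\to\Sigma^{-d}A$.

\begin{definition}
$A$ is \emph{$d$-Calabi-Yau} if it is a perfect bimodule and $\xi^+$ is an
isomorphism for some $\xi\in\HH_d(A)$. It is \emph{exact $d$-Calabi-Yau} if such a
$\xi$ can be found in the image of $B$.
\end{definition}

Both conditions can be tested modulo the radical, by the following standard form of
Nakayama's lemma. For a DG-bimodule $M$ put $M_0=l^e\Lotimes_{A^e}M$.

\begin{lemma}\label{lem:nak}
$M$ is acyclic if and only if $M_0$ is acyclic. $M$ is perfect if and only if
$H^*(M_0)$ is finite dimensional.
\end{lemma}
\begin{proof}
Necessity is clear in both cases. Suppose that $M$ is not acyclic, and let $n$ be
the top degree of its cohomology. Then $E=H^n(M_0)$ is the quotient of $H^n(M)$ by
its radical, so it is not zero. This proves the first claim. Now lift $E$ to cycles
in $M$. The cone $M'$ of the resulting map $A^e\otimes_{l^e}E\to M$ has
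$H^*(M'_0)=H^*(M_0)/E$. The second claim follows by induction on the dimension.
\end{proof}

\begin{proposition}\label{prop:criterion}
Put $H=H^*(\BB A)$. The algebra $A$ is exact $d$-Calabi-Yau if and only if there is
a cyclic cycle $c$ of degree $-d$ such that
\begin{enumerate}
\item $H=l\oplus H_c\oplus l[c]$, where $l[c]$ is free of rank one and $H_c$ is
finite dimensional and concentrated in degrees $[1-d,-1]$;
\item the class $[\bar\Delta c]\in(H_c\otimes H_c)_l$ is non-degenerate.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C=\BB A$ and let $P=A\otimes C\otimes A$ be the bar resolution of the
bimodule~$A$. Then $P_0=C$. By Lemma \ref{lem:nak}, $A$ is perfect if and only if
$H$ is finite dimensional. Assume that this is so.

By Lemma \ref{lem:cyclic} the classes to be tested are those of the cycles
$1\otimes c\in A\otimes_{A^e}P$. The diagonal $P\to P\otimes_AP$, which is induced
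by $\Delta$, lifts $1\otimes c$ to the cycle
\[
\xi=1\otimes c'\otimes1\otimes c''\in(A\otimes C\otimes A\otimes C)_l
=P\otimes_{A^e}P,\qquad\text{where }\Delta c=c'\otimes c''.
\]
Modulo $\bar A$ this is $\Delta c\in(C\otimes C)_l$. Since $P$ is perfect we have
$(P^D)_0=\Hom_{l^e}(C,l^e)$, and $(\xi^+)_0=(\Delta c)^+$. Apply Lemma
\ref{lem:nak} to the cone of $\xi^+$. We find that $\xi^+$ is an isomorphism if and
only if
\[
[\Delta c]=1\otimes[c]+[\bar\Delta c]+[c]\otimes1\in(H\otimes H)_l
\]
is non-degenerate.

This means that for every $i$ the component in $(H^{-i}\otimes H^{i-d})_l$ is
non-degenerate. Now $H^0=l$ and $H^{>0}=0$. So for $i\notin[0,d]$ the condition is
$H^{<-d}=0$. For $i=0,d$ it is that $[c]$ freely generates $H^{-d}$. For $0<i<d$ it
is (2).
\end{proof}

\begin{corollary}\label{cor:inv}
The exact $d$-Calabi-Yau property is invariant under weak equivalence.
\end{corollary}
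\begin{proof}
Filtering by length shows that a quasi-isomorphism of complete algebras induces
quasi-isomorphisms on the coalgebras $\BB A$ and on the $t$-invariants of $(Y,b')$.
\end{proof}

\section{Exactness in the non-DG case}\label{sec:A}
\begin{theorem}\label{thm:A}
Let $A$ be a complete $d$-Calabi-Yau algebra concentrated in degree zero. Then
$B:\HC_{d-1}(A)\to\HH_d(A)$ is surjective. Hence $A$ is exact $d$-Calabi-Yau.
\end{theorem}
\begin{proof}
By \eqref{eq:connes} it suffices to show that every $x\in\HC^{\red}_d(A)$ is zero.
For $i>d$ we have $\HH_i(A)\cong\Ext_{A^e}^{d-i}(A,A)=0$. So \eqref{eq:connes}
shows that $x$ lies in the image of every power of $S$.

Let $Y_p\subset Y$ be spanned by the tensors $sa_1\otimes\dots\otimes sa_n$ with
$a_i\in\bar A^{p_i}$, $p_i\ge1$ and $\sum p_i\ge p$. It is stable under $b$, $b'$
and $t$. Hence $Y/Y_p$ has its own sequences \eqref{eq:four} and \eqref{eq:connes},
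compatible with those of $Y$. But $Y/Y_p$ is a bounded complex, because all tensors
of length $\ge p$ lie in $Y_p$. Its operator $S$ is therefore nilpotent, and $x$
maps to zero in $H^*((Y/Y_p)^\lambda)$. Since $Y=\varprojlim Y/Y_p$ and inverse
limits are exact, $x=0$.
\end{proof}

\section{Deformed DG-preprojective algebras}\label{sec:Pi}
\subsection{A reminder on the necklace bracket}
Let $V_c$ be a finite dimensional graded $l$-bimodule and put $F=T_lV_c$. Let
$\eta\in(V_c\otimes V_c)_l$ be homogeneous, non-degenerate and anti-symmetric, that
is, $t\eta=-\eta$. For bimodule maps $\theta,\theta':V_c\to F$ we multiply out
$(\theta\otimes\theta')\eta$ and view it in $F_l$.

An $l$-derivation $\theta$ of $F$ is the same as a bimodule map $V_c\to F$. So by
\eqref{eq:nondeg} the assignment
\[
\theta\mapsto\langle\theta\rangle=(\theta\otimes1)\eta
\]
is a bijection from derivations to $(F\otimes V_c)_l=\bar F_l$. Anti-symmetry gives
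$(1\otimes\theta)\eta=-t\langle\theta\rangle$, whence
\begin{equation}\label{eq:key}
\theta(\eta)=(1-t)\langle\theta\rangle .
\end{equation}

For $w\in\bar F_\natural$, let $\{w,-\}$ be the derivation $\theta$ with
$\langle\theta\rangle=Nw$. It acts on $F$ and on cyclic words. This is the usual
necklace bracket \cite{Kon,CBEG}. Indeed, if $D$ is the de Rham differential and
$\omega=\frac12D\eta'D\eta''$, then $\langle\theta\rangle=Nw$ is Hamilton's
equation $i_\theta\omega=Dw$, written in the space $(F\otimes V_c)_l$ of cyclic
one-forms.

The next lemma is a familiar consequence of the Jacobi identity. We include a
direct proof.

\begin{lemma}\label{lem:master}
Let $w\in\bar F_\natural$ have degree $|\eta|+1$ and only terms of length $\ge3$.
Put $\delta=\{w,-\}$. Then $\delta(\eta)=0$, and $\delta^2=0$ if and only if
$\{w,w\}=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:key}, $\delta(\eta)=(1-t)Nw=0$. Let $w_i$ be the part of $w$ of length
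$i$ and put $\theta_i=\{w_i,-\}$, an odd derivation. We compute modulo commutators.
To apply a derivation to a cyclic word, one may rotate each letter in turn to the
last position and apply it there. Thus
\[
\{w_i,w_j\}=(1\otimes\theta_i)Nw_j=-(\theta_j\otimes\theta_i)\eta ,
\]
which is symmetric in $i$ and $j$. Applying $\theta_i$ to
$jw_j=Nw_j=(\theta_j\otimes1)\eta$ gives
\[
j\{w_i,w_j\}=(\theta_i\theta_j\otimes1)\eta+\{w_i,w_j\}.
\]
Sum over $i+j=m$, where $m\ge6$, and use the symmetry. In length $m-2$ we obtain
$\langle\delta^2\rangle=(m/2-1)\{w,w\}$ modulo commutators. Finally
$\langle\delta^2\rangle$ is $t$-invariant by \eqref{eq:key}, so it vanishes as soon
as it vanishes modulo commutators.
\end{proof}

\subsection{The structure theorem}
Let $w$ be as in Lemma \ref{lem:master}, with $\{w,w\}=0$. The \emph{deformed
DG-preprojective algebra} $\Pi(V_c,\eta,w)$ is $T_l(V_c\oplus lz)$, where $z$ is an
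$l$-central generator of degree $|\eta|-1$, with differential
\[
\delta z=\eta,\qquad \delta f=\{w,f\}\quad(f\in F).
\]
In \cite{VdB} the central lift of $\eta$ is formed with the Casimir element of an
arbitrary trace on $l$. This only rescales $z$ by a central unit.

\begin{theorem}\label{thm:B}
For a complete algebra $A$ the following are equivalent.
\begin{enumerate}
\item $A$ is exact $d$-Calabi-Yau.
\item $A$ is weakly equivalent to some $\Pi(V_c,\eta,w)$, where $V_c$ is
concentrated in degrees $[2-d,0]$, $|\eta|=2-d$, $|w|=3-d$, and all terms of $w$
have length at least three.
\end{enumerate}
\end{theorem}
For $d\ge3$ this is \cite[Thm.~10.2.2]{VdB}.

\subsection{The quiver case}\label{sec:quiver}
To deduce Theorem B, let $k$ be algebraically closed and let $l=\bigoplus_ike_i$ be
commutative. Then $\eta$ puts $e_iV_c^pe_j$ and $e_jV_c^{2-d-p}e_i$ in duality. If
these are different summands, choose a basis of arrows $a$ in one of degree
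$\ge(2-d)/2$, and dual arrows $a^*$ in the other. If they are the same summand, the
duality is a symplectic form for even $p$ and a symmetric form for odd $p$. Choose a
symplectic basis $a,a^*$ in the first case, and a suitably scaled orthogonal basis
$a=a^*$ in the second.

The arrows $a$ form a quiver $Q$ with degrees in $[(2-d)/2,0]$, and
$\eta=\sum_{a\in Q}[a,a^*]$. Hence $\Pi(V_c,\eta,w)=\Pi(Q,d,w)$. The cyclic
derivatives are defined by $Nw=\sum_xx\,\partial w/\partial x$. For $a\ne a^*$ the
equation $(1\otimes\delta)\eta=-Nw$ then becomes
\[
\delta a=(-1)^{(|a|+1)|a^*|}\frac{\partial w}{\partial a^*},\qquad
\delta a^*=-(-1)^{|a|}\frac{\partial w}{\partial a},
\]
in agreement with \cite{VdB}.

\section{Proof of Theorem \ref{thm:B}}\label{sec:proof}
We prove (1)$\Rightarrow$(2) in \S\ref{sec:model} and \S\ref{sec:potential}, and
(2)$\Rightarrow$(1) in \S\ref{sec:converse}.

\subsection{A minimal model}\label{sec:model}
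Let $A$ be exact $d$-Calabi-Yau and let $c$ be as in Proposition
\ref{prop:criterion}. Write $\Omega\BB A=T_lW$ with
$W=\Sigma^{-1}\overline{\BB A}$, and let $\delta_1$ be the linear part of its
differential. Put $z=s^{-1}c\in W$. By \eqref{eq:cobar},
\[
\delta z=\tilde\eta,\qquad\text{where }
\tilde\eta=(s^{-1}\otimes s^{-1})\bar\Delta c\in(W\otimes W)_l .
\]
By Lemma \ref{lem:cyclic}, and because $s^{-1}$ is odd, $\tilde\eta$ is
anti-symmetric. So $\tilde\eta=\frac12(1-t)\tilde\eta$ is a sum of commutators.

Split $W=V\oplus U\oplus\delta_1U$ with $\ker\delta_1=V\oplus\delta_1U$. Then
$V\cong H^*(W,\delta_1)$. By Proposition \ref{prop:criterion} we may take
$V=V_c\oplus lz$, with $V_c\cong\Sigma^{-1}H_c$ finite dimensional and in degrees
$[2-d,0]$.

Replacing the generators $\delta_1u$ by $\delta u$, for $u\in U$, is a change of
coordinates in $T_lW$, since its linear part is the identity. Therefore the
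DG-algebra
\[
R=\Omega\BB A/(U,\delta U)
\]
is $T_lV$ as a graded algebra. The linear part $q_1$ of the quotient map
$q:\Omega\BB A\to R$ is the projection of $W$ onto $V$. It follows that the
differential of $R$ has no linear part and that $q_1$ is a quasi-isomorphism.
Filtering by length, we see that $q$ is a quasi-isomorphism as well. So $R$ is
weakly equivalent to $A$.

Put $F=T_lV_c$. Every element of $R$ of degree $\ge2-d$ lies in $F$, because
$|z|=1-d$. Hence $\delta F\subset F$. For the same reason the element
\[
r=\delta z=(q\otimes q)\tilde\eta
\]
of $R$ is a sum of commutators in $\bar F$. Its quadratic part
$\eta=(q_1\otimes q_1)\tilde\eta$ is the cohomology class
$(s^{-1}\otimes s^{-1})[\bar\Delta c]$. Thus $\eta$ is anti-symmetric and
non-degenerate, of degree $2-d$.

\subsection{The superpotential}\label{sec:potential}
We first find an automorphism $\phi$ of $F$ with $\phi(\eta)=r$. Put
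$\phi(v)=v+\beta(v)$ for $v\in V_c$, where $\beta=\beta_2+\beta_3+\cdots$ and
$\beta_i:V_c\to V_c^{\otimes i}$ is a bimodule map of degree zero. By
\eqref{eq:key} the equation $\phi(\eta)=r$ reads
\[
(1-t)\langle\beta\rangle=r-\eta-(\beta\otimes\beta)\eta .
\]
Whatever $\beta$ is, the right side is a sum of commutators of length $\ge3$, and
so lies in the image of $1-t$. Its part of length $n$ involves only the $\beta_i$
with $i\le n-2$. The part of length $n$ on the left is
$(1-t)\langle\beta_{n-1}\rangle$. Since $\theta\mapsto\langle\theta\rangle$ is
bijective, we can solve for $\beta_2,\beta_3,\dots$ in turn. After replacing $V_c$
by $\phi(V_c)$ we have $\delta z=\eta$, and still $\delta\bar R\subset\bar R^2$.

Now apply \eqref{eq:key} to the derivation $\delta$ of $F$:
\[
(1-t)\langle\delta\rangle=\delta(\eta)=\delta^2z=0 .
\]
By \eqref{eq:exact}, $\langle\delta\rangle=Nw$ for some $w\in\bar F_\natural$. In
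other words $\delta=\{w,-\}$ on $F$. The element $w$ has degree $3-d$, and its
terms have length $\ge3$ because $\delta V_c\subset\bar F^2$. Lemma
\ref{lem:master} gives $\{w,w\}=0$. Thus $R=\Pi(V_c,\eta,w)$, which proves (2).

\subsection{The converse}\label{sec:converse}
By Corollary \ref{cor:inv} we may assume $A=\Pi(V_c,\eta,w)=T_lV$, with
$V=V_c\oplus lz$. Call the number of letters from $V$ in a tensor its
\emph{weight}. The differential of $A$ strictly raises weight. We check the
conditions of Proposition \ref{prop:criterion}.

\medskip
\noindent\emph{The homology of $\BB A$.}
Filter $\BB A$ by weight. On the associated graded complex, $b'$ only multiplies
adjacent entries. In weight $p\ge1$ each of the $p-1$ gaps between letters is either
cut or not, so this complex is $\Sigma V^{\otimes p}$ tensored over $k$ with $p-1$
copies of the acyclic complex $k\to k$. Hence the projection
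$\pi:\overline{\BB A}\to\Sigma V$ onto weight one is a quasi-isomorphism, and
$H=l\oplus\Sigma V_c\oplus l\,sz$.

\medskip
\noindent\emph{A cyclic cycle $c$ with $\pi c=sz$.}
Adjoin to $A$ an $l$-central letter $s$ of degree $-1$ and weight zero, with
$s^2=0$ and $\delta s=-1$. Let $K$ be the part of positive weight of the commutator
quotient of this DG-algebra. The cyclic words without $s$ form the subcomplex
$\bar A_\natural$. The remaining ones are the words $sa_1sa_2\cdots sa_n$ with
$a_i\in\bar A$, and comparison with \eqref{eq:bar} shows that
$K/\bar A_\natural=Y^\lambda$.

Let $h$ be the derivation with $h(s)=0$ and $h(v)=sv$ for $v\in V$. The derivation
$[\delta,h]$ kills $s$ and sends $v$ to $-v$ plus terms of higher weight. So
$[\delta,h]$ is invertible on $K$, and $K$ is acyclic.

As $\delta z=\eta$ is a sum of commutators, $z$ is a cycle in $K$. Choose $y\in K$
of degree $-d$ with $\delta y=-z$. Comparing parts of weight one gives $y=sz$ modulo
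higher weight. The image $\bar y$ of $y$ in $Y^\lambda$ is a cycle. Therefore
$c=N\bar y$ is a cyclic cycle with $\pi c=sz$, and condition (1) of Proposition
\ref{prop:criterion} holds.

\medskip
\noindent\emph{Non-degeneracy.}
The class $[\bar\Delta c]$ is $\gamma=(\pi\otimes\pi)\bar\Delta c$, which is the
component of $c$ in $(\Sigma V\otimes\Sigma V)_l$. By \eqref{eq:bar}, the part of
weight two of the equation $b'c=0$ says that
\[
\eta+(s^{-1}\otimes s^{-1})\gamma=0 .
\]
Since $\eta$ is non-degenerate, condition (2) holds too. Hence $A$ is exact
$d$-Calabi-Yau.\qed

\end{document}
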